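\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Ex{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\newcommand\norm[1]{\|#1\|}
\newcommand\bra[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dirichlet averages and the high temperature limit of\\ classical beta ensembles and eigenvalue processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakano, Trinh and Trinh showed that the Markov--Krein transform sends the high temperature limits of the classical beta ensembles to the Gaussian, gamma and beta distributions, and those of the related eigenvalue processes to the laws of one-dimensional diffusions. We derive all six statements from one elementary identity for Dirichlet averages, valid at every system size. The argument also proves that the limits exist. It needs no matrix model, moment recursion or nonlinear equation.
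\end{abstract}

\section{Introduction}

Fix $c>0$ and write $\bra{\mu,f}=\int f\,d\mu$. Let $\mu$ and $\nu$ be probability measures on $\R$ with $\bra{\mu,\log(1+|x|)}<\infty$. They satisfy the Markov--Krein relation (MKR) if
\begin{equation}\label{MKR}
 \int_\R (z-y)^{-c}\,d\nu(y)=\exp\Big(-c\int_\R\log(z-x)\,d\mu(x)\Big),\qquad z\in\C\setminus\R,
\end{equation}
with principal branches. Either measure then determines the other, and $\nu=\cM_c(\mu)$ is called the Markov--Krein transform (MKT) of $\mu$.

A classical beta ensemble is a random vector $\lambda=(\lambda_1,\dots,\lambda_N)$ with density
\begin{equation}\label{density}
 \rho(x)\propto\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^N W(x_i),\qquad x\in I^N,
\end{equation}
where
\[
 W(y)=\begin{cases}
 e^{-y^2/2},& I=\R\quad\text{[Gaussian]},\\
 y^{\alpha-1}e^{-y},& I=(0,\infty),\ \alpha>0\quad\text{[Laguerre]},\\
 y^a(1-y)^b,& I=(0,1),\ a,b>-1\quad\text{[Jacobi]}.
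 \end{cases}
\]
We work throughout at high temperature, $\beta=2c/N$, with $N\ge2$. The first result that we reprove is Theorem~I.1 of Nakano, Trinh and Trinh \cite{NTT}, together with the law of large numbers that it presupposes.

\begin{theorem}\label{thm:ensembles}
Almost surely, $L_N=N^{-1}\sum_i\delta_{\lambda_i}$ converges weakly to a non-random probability measure $\mu_c$. Its MKT is
\begin{itemize}
\item[\rm(i)] $\mathcal N(0,1)$ in the Gaussian case;
\item[\rm(ii)] $\mathrm{Gamma}(\alpha+c,1)$ in the Laguerre case;
\item[\rm(iii)] $\mathrm{Beta}(a+c+1,b+c+1)$ in the Jacobi case.
\end{itemize}
\end{theorem}

The proof in \cite{NTT} rests on the tridiagonal models of \cite{DE,KN}, on the joint law of their eigenvalues and spectral weights, and on earlier laws of large numbers for test functions of polynomial growth. Part (i) also appears in \cite{BGCG,MP}. For a treatment of the three limits by loop equations, see \cite{FM}.

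The related eigenvalue processes solve
\begin{equation}\label{SDE}
 d\lambda_i=\sqrt{2p(\lambda_i)}\,db_i+\Big(q(\lambda_i)+\beta\sum_{j:j\ne i}\frac{p(\lambda_i)}{\lambda_i-\lambda_j}\Big)dt,\qquad i=1,\dots,N,
\end{equation}
where the $b_i$ are independent standard Brownian motions and
\begin{equation}\label{pq}
\begin{array}{llll}
 I=\R,&p=\tfrac12,&q=0&\text{[Dyson]},\\[2pt]
 I=(0,\infty),&p=y,&q=\alpha&\text{[Laguerre]},\\[2pt]
 I=(0,1),&p=y(1-y),&q=a+1-(a+b+2)y&\text{[Jacobi]}.
\end{array}
\end{equation}
As in \cite{NTT}, we take $\alpha>1/2$ and $a,b>-1/2$ here; constructions are given in \cite{CL,DemniL,DemniJ}. We use only that $\lambda(t)$ is a continuous solution of \eqref{SDE} in $\bar I^N$ whose coordinates are almost surely distinct for almost every $t$. Put $\mu_t^{(N)}=N^{-1}\sum_i\delta_{\lambda_i(t)}$.

\begin{theorem}\label{thm:processes}
Suppose that the initial measures $\mu_0^{(N)}$ are non-random, converge weakly to $\mu_0$, and satisfy $\sup_N\bra{\mu_0^{(N)},|x|}<\infty$. Let $Y$ be the diffusion in $\bar I$ given by
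\begin{equation}\label{Y}
 dY_t=\sqrt{2p(Y_t)}\,db_t+(q+cp')(Y_t)\,dt,\qquad Y_0\sim\cM_c(\mu_0),
\end{equation}
with $Y_0$ independent of the Brownian motion. Then the law of $Y_t$ is the MKT of a probability measure $\mu_t$, which depends continuously on $t$. For every $T>0$, $\mu_t^{(N)}$ converges weakly to $\mu_t$, uniformly on $[0,T]$, in probability.
\end{theorem}

In the three cases the drift $q+cp'$ equals
\[
 0,\qquad \alpha+c,\qquad a+c+1-(a+b+2c+2)y.
\]
In particular, for Dyson's Brownian motions, $\cM_c(\mu_t)=\cM_c(\mu_0)*\mathcal N(0,t)$. This says that $\mu_t$ is the $c$-convolution of $\mu_0$ with the limit started from $\delta_0$.

Theorem~\ref{thm:processes} contains the process-level identifications in \cite[Theorems IV.6, V.2 and VI.2]{NTT}. In the Dyson and Laguerre cases, that paper assumes that all initial moments converge to a sequence obeying a Carleman-type bound, which implies our hypothesis by the method of moments. In the Jacobi case the hypotheses coincide. The method of \cite{NTT} is to let $N\to\infty$ first, using moment recursions and growth estimates. This gives a nonlinear equation for each family, which is then linearized as in the Cole--Hopf treatment of Burgers' equation (compare \cite{CL}). Beyond the Dyson case, uniqueness is obtained through formal power series and a moment version of the MKR.

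We apply the MKT before taking the limit. The MKT of an empirical measure is the law of a Dirichlet average of its atoms. This fact is used in \cite{NTT} for the ensembles, and Dirichlet means are also the main tool of \cite{Zhang}. On such averages, the generator of \eqref{SDE} acts exactly as a one-dimensional diffusion operator. Since each particle has mean weight $1/N$, the fluctuations vanish, and only a linear problem in one variable is left.

Section~\ref{sect:MKR} establishes these facts. Section~\ref{sect:ensembles} deduces Theorem~\ref{thm:ensembles} by integration by parts, and Section~\ref{sect:processes} deduces Theorem~\ref{thm:processes} by It\^o's formula.

\section{Dirichlet averages and the MKR}\label{sect:MKR}

\subsection{Continuity of the inverse transform}

We first recall why the MKR is one-to-one. The logarithmic derivative of \eqref{MKR} is $-c$ times the Stieltjes transform of $\mu$, so $\nu$ determines $\mu$. At $z=i\eta$, $\eta>0$, the left side equals $i^{-c}\Gamma(c)^{-1}\int_0^\infty e^{-\eta s}s^{c-1}\bra{\nu,e^{-isy}}\,ds$, so $\mu$ determines $\nu$.

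Let $\cR$ be the set of all probability measures of the form $\cM_c(\mu)$. We metrize weak convergence of probability measures by
\[
 d(\nu,\nu')=\sum_{m\ge1}2^{-m}|\bra{\nu,h_m}-\bra{\nu',h_m}|,
\]
where $\{h_m\}\subset C_c^\infty(\R)$ is a dense subset of the unit ball of $C_0(\R)$. The next lemma is in \cite[Section 3.1]{Mergny}; we give a direct proof.

\begin{lemma}\label{lem:closed}
The set $\cR$ is closed, and $\cM_c^{-1}$ is continuous on $\cR$.
\end{lemma}

\begin{proof}
Let $\nu_n=\cM_c(\mu_n)\to\nu$. Taking absolute values in \eqref{MKR} at $z=i\eta$ gives
\[
 \exp\Big(-\frac c2\bra{\mu_n,\log(1+x^2/\eta^2)}\Big)=\big|\bra{\nu_n,(i-y/\eta)^{-c}}\big|.
\]
The right side tends to $1$ when $n\to\infty$ and then $\eta\to\infty$. Since $x^2/\eta^2\ge|x|$ for $|x|\ge\eta^2$,
\[
 \lim_{\eta\to\infty}\limsup_{n\to\infty}\int_{|x|\ge\eta^2}\log(1+|x|)\,d\mu_n(x)=0.
\]
Thus $\{\mu_n\}$ is tight and integrates $\log(1+|x|)$ uniformly. Every subsequential limit $\mu$ therefore has a finite logarithmic moment, and \eqref{MKR} passes to the limit to give $\nu=\cM_c(\mu)$. As $\nu$ determines $\mu$, the whole sequence converges.
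\end{proof}

\subsection{An intertwining relation}

Let $\theta=\beta/2=c/N$. Take independent $\mathrm{Gamma}(\theta,1)$ variables $\gamma_1,\dots,\gamma_N$ with sum $S$. The vector $w=\gamma/S$ is independent of $S\sim\mathrm{Gamma}(c,1)$ and has the Dirichlet density, proportional to $\prod_i w_i^{\theta-1}$ on the simplex. The \emph{Dirichlet average} of a function $f$ of one variable is
\[
 \Lambda f(x)=\Ex_w[f(w\cdot x)],\qquad x=(x_1,\dots,x_N).
\]
For large $z>0$,
\[
 \prod_i(1-x_i/z)^{-\theta}=\Ex[e^{\gamma\cdot x/z}]=\Ex[e^{S\,w\cdot x/z}]=\Ex_w[(1-w\cdot x/z)^{-c}].
\]
Multiplying by $z^{-c}$ and continuing analytically, we recover the classical fact that the law of $w\cdot x$ is the MKT of the empirical measure of $x$:
\begin{equation}\label{Dirichlet}
 \Lambda f(x)=\Big\langle\cM_c\Big(\frac1N\sum_i\delta_{x_i}\Big),f\Big\rangle .
\end{equation}

Let $p$ be a polynomial of degree at most two, positive and concave on an open interval $I$, and let $q$ be affine. Write $\norm{\cdot}$ for the supremum norm on $I$. The generators of \eqref{SDE} and \eqref{Y} are
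\[
 \cA=\sum_i\big(p(x_i)\partial_i^2+q(x_i)\partial_i\big)+2\theta\sum_{i\ne j}\frac{p(x_i)}{x_i-x_j}\partial_i,
 \qquad \cL f=pf''+(q+cp')f',
\]
where $\sum_{i\ne j}$ runs over ordered pairs.

\begin{lemma}\label{lem:key}
Let $f,h\in C^2(I)$, and let $x\in I^N$ have distinct coordinates. Then, at $x$,
\begin{gather}
 \cA\Lambda f=\Lambda(\cL f-\theta p'f'),\label{intertwining}\\
 \sum_i p(x_i)\,|\partial_i\Lambda f|\,|\partial_i\Lambda h|\le\frac1N\norm{f'}\,\norm{ph'}.\label{gradient}
\end{gather}
If $f,h\in C^2(\R)$, the same holds with $\bar I^N$ in place of $I^N$.
\end{lemma}

\begin{proof}
Put $F=\Lambda f$ and $X=w\cdot x$, so that $\partial_iF=\Ex_w[w_if'(X)]$ and $\partial_i\partial_jF=\Ex_w[w_iw_jf''(X)]$. For $i\ne j$,
\[
 (\partial_{w_i}-\partial_{w_j})\big[(w_iw_j)^\theta f'(X)\big]
 =(w_iw_j)^{\theta-1}\big[\theta(w_j-w_i)f'(X)+(x_i-x_j)w_iw_jf''(X)\big].
\]
The left side integrates to zero along each segment of the simplex in the direction $e_i-e_j$, because $w_iw_j$ vanishes at both ends. Hence
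\begin{equation}\label{EP}
 \theta\,\frac{\partial_iF-\partial_jF}{x_i-x_j}=\partial_i\partial_jF .
\end{equation}
Write $p(y)=p_0+p_1y+p_2y^2$ and set $P_{ij}=p_0+\frac12p_1(x_i+x_j)+p_2x_ix_j$. Then
\[
 P_{ij}=P_{ji},\qquad p(x_i)=P_{ij}+\tfrac12p'(x_i)(x_i-x_j),\qquad \sum_{i,j}w_iw_jP_{ij}=p(X).
\]
By the first two identities and \eqref{EP},
\[
 2\theta\sum_{i\ne j}\frac{p(x_i)}{x_i-x_j}\partial_iF=\sum_{i\ne j}P_{ij}\,\partial_i\partial_jF+(N-1)\theta\sum_ip'(x_i)\,\partial_iF.
\]
The function $q_N=q+(c-\theta)p'$ is affine, so the third identity gives
\[
 \cA F=\sum_{i,j}P_{ij}\,\partial_i\partial_jF+\sum_iq_N(x_i)\,\partial_iF=\Ex_w\big[p(X)f''(X)+q_N(X)f'(X)\big].
\]
This is \eqref{intertwining}.

Next, $|\partial_i\Lambda f|\le\norm{f'}/N$ because $\Ex_w[w_i]=1/N$. By concavity of $p$,
\[
 \sum_ip(x_i)|\partial_i\Lambda h|\le\Ex_w\Big[\sum_iw_ip(x_i)\,|h'(X)|\Big]\le\Ex_w\big[p(X)|h'(X)|\big]\le\norm{ph'}.
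\]
These two bounds give \eqref{gradient}. The last assertion follows by continuity.
\end{proof}

\begin{remark}
Equations \eqref{EP} are the Euler--Poisson equations of Carlson's theory of Dirichlet averages \cite[Chapter 5]{Carlson}. Relation \eqref{intertwining} is an infinitesimal version, from $N$ particles down to one, of the intertwinings between consecutive dimensions due to Ramanan and Shkolnikov \cite{RS} (Dyson case) and Assiotis \cite{Assiotis} (Laguerre and Jacobi cases, $\beta\ge1$). Those results are proved with Jack polynomials and are not used here.
\end{remark}

\section{Classical beta ensembles at high temperature}\label{sect:ensembles}

For the Gaussian, Laguerre and Jacobi weights, respectively, take
\[
 (p,q)=(1,\,-y),\qquad (y,\,\alpha-y),\qquad \big(y(1-y),\,a+1-(a+b+2)y\big).
\]
Then $(pW)'=qW$, and $p'$ is bounded on $I$. In each case, the distribution named in Theorem~\ref{thm:ensembles} has density $\pi\propto p^cW$, and
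\[
 (p\pi)'=r\pi,\qquad r:=q+cp'.
\]
Explicitly, $r$ is $-y$, $\alpha+c-y$, or $(a+c+1)(1-y)-(b+c+1)y$. Its limit at each end of $I$ is nonzero, possibly infinite.

\begin{proof}[Proof of Theorem~\ref{thm:ensembles}]
Fix $m$, and put $h=h_m-\bra{\pi,h_m}$ and $H=\Lambda h$. By \eqref{Dirichlet},
\[
 H(\lambda)=\bra{\cM_c(L_N),h_m}-\bra{\pi,h_m}.
\]
It suffices to show that $\Ex[H(\lambda)^4]=O(N^{-2})$. Indeed, the Borel--Cantelli lemma then gives $\cM_c(L_N)\to\pi$ almost surely, and Lemma~\ref{lem:closed} gives $\pi\in\cR$ and $L_N\to\cM_c^{-1}(\pi)$.

\emph{Step 1.} Since $\cL f=(p\pi f')'/\pi$, the equation $\cL f=h$ has a smooth solution on $I$ with
\[
 f'(y)=\frac1{p(y)\pi(y)}\int_{\inf I}^y h(s)\pi(s)\,ds.
\]
The integral and $p\pi$ both vanish at the ends of $I$. By l'H\^opital's rule, $f'$ has the same finite limits there as $h/r$, so $f'$ is bounded. For $F=\Lambda f$, relation \eqref{intertwining} reads
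\begin{equation}\label{Stein}
 H=\cA F+\theta\Lambda(p'f').
\end{equation}
In particular $H$, $\nabla H$, $\nabla F$ and $\cA F$ are bounded.

\emph{Step 2.} From $(pW)'=qW$ we get $\rho\,\cA F=\sum_i\partial_i\big(p(x_i)\rho\,\partial_iF\big)$ off the diagonals. Integration by parts yields
\begin{equation}\label{IBP}
 \Ex[H^3\cA F]=-3\,\Ex\Big[H^2\sum_ip(\lambda_i)\,\partial_iF\,\partial_iH\Big],
\end{equation}
with all functions evaluated at $\lambda$. To justify this, integrate first over a compact cube in $I^N$. There $\rho$ is absolutely continuous in each variable, with integrable derivatives, because $\beta>0$. For fixed $N$, the boundary term on a face $\{x_i=y\}$ is at most a constant times $p(y)W(y)(1+|y|)^{2c}$, which tends to zero at both ends of $I$. Now let the cube increase to $I^N$, using dominated convergence.

Combining \eqref{Stein}, \eqref{IBP} and \eqref{gradient}, we obtain
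\[
 \Ex[H^4]\le\frac KN\,\Ex[H^2]\le\frac KN\,\Ex[H^4]^{1/2},\qquad K=3\norm{f'}\norm{ph'}+c\norm h\norm{p'f'}.
\]
Thus $\Ex[H^4]\le K^2/N^2$, where $K$ does not depend on $N$.
\end{proof}

\begin{remark}
The equation $\cL f=h$ is the usual Stein equation for $\pi$ \cite{Schoutens}, and the moment bound follows the pattern of Chatterjee \cite{Chatterjee}. Stein's method is applied to fluctuations of circular ensembles at high temperature in \cite{HL}.
\end{remark}

\section{Beta Dyson, Laguerre and Jacobi processes}\label{sect:processes}

Let $(I,p,q)$ be as in \eqref{pq}; again $p'$ is bounded on $I$. Put $\nu_t^{(N)}=\cM_c(\mu_t^{(N)})$. By \eqref{Dirichlet}, this measure is carried by $\bar I$, and $\bra{\nu_t^{(N)},f}=\Lambda f(\lambda(t))$.

The sequence $\{\nu_0^{(N)}\}$ is tight, since $\bra{\nu_0^{(N)},|y|}\le\bra{\mu_0^{(N)},|x|}$. By Lemma~\ref{lem:closed}, each of its limit points is the MKT of $\mu_0$. Hence $\cM_c(\mu_0)$ exists, is carried by $\bar I$, and
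\begin{equation}\label{initial}
 \nu_0^{(N)}\to\cM_c(\mu_0).
\end{equation}
Nothing else about the initial measures will be used. Let $\nu_t$ be the law of $Y_t$, which is continuous in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:processes}]
\emph{Step 1: the linear equation.}
Let $v_s(y)$ be smooth on $[0,T]\times\R$, with $\norm{v_s'}$ and $\norm{pv_s'}$ bounded in $s$; primes denote derivatives in $y$. It\^o's formula for $\Lambda v_t(\lambda(t))$ and \eqref{intertwining} give
\begin{equation}\label{Ito}
 \bra{\nu_t^{(N)},v_t}=\bra{\nu_0^{(N)},v_0}+\int_0^t\bra{\nu_s^{(N)},(\partial_s+\cL)v_s}\,ds+R_t^{(N)},
\end{equation}
where
\[
 R_t^{(N)}=-\frac cN\int_0^t\bra{\nu_s^{(N)},p'v_s'}\,ds+\sum_i\int_0^t\sqrt{2p(\lambda_i(s))}\;\partial_i\Lambda v_s(\lambda(s))\,db_i(s).
\]
The first term is $O(1/N)$. By \eqref{gradient}, the quadratic variation of the second is at most $2TN^{-1}\sup_s\norm{v_s'}\norm{pv_s'}$. Doob's inequality therefore gives
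\begin{equation}\label{error}
 \Ex\Big[\sup_{t\le T}|R_t^{(N)}|^2\Big]=O(1/N).
\end{equation}
By linearity, this also holds for complex-valued $v$.

\emph{Step 2: identifying the limit.}
The following functions solve $\partial_su_s=\cL u_s$:
\[
 u_s(y)=\begin{cases}
 \exp(iky-k^2s/2),& k\in\R\quad\text{[Dyson]},\\[2pt]
 (1+ks)^{-\alpha-c}\exp\big(-ky/(1+ks)\big),& k=0,1,\dots\quad\text{[Laguerre]},\\[2pt]
 e^{s\cL}y^k,& k=0,1,\dots\quad\text{[Jacobi]}.
 \end{cases}
\]
In the last line, $e^{s\cL}$ is a matrix exponential on the polynomials of degree at most $k$, a space preserved by $\cL$. In each case $u_s$, $u_s'$ and $pu_s'$ are bounded on $[0,T]\times\bar I$.

Fix $t\le T$ and apply Step 1 on $[0,t]$ with $v_s=u_{t-s}$. The integral in \eqref{Ito} vanishes, so by \eqref{initial} and \eqref{error},
\[
 \bra{\nu_t^{(N)},u_0}\longrightarrow\Ex[u_t(Y_0)]=\Ex[u_0(Y_t)]=\bra{\nu_t,u_0}\qquad\text{in }L^1.
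\]
The first equality holds because $u_{t-s}(Y_s)$ is a bounded martingale, by It\^o's formula. The functions $u_0$ are $e^{iky}$, $e^{-ky}$ and $y^k$, respectively. It follows that
\begin{equation}\label{fixed}
 \bra{\nu_t^{(N)},h}\to\bra{\nu_t,h}\quad\text{in }L^1,\qquad h\in C_c^\infty(\R).
\end{equation}
In the Dyson case, use Fourier inversion and dominated convergence. In the other two cases, $h$ is a uniform limit on $\bar I$ of polynomials in $e^{-y}$ or in $y$, by the Weierstrass theorem.

\emph{Step 3: uniformity in time and inversion.}
Take $v_s=h\in C_c^\infty(\R)$ in Step 1. Up to the error $R^{(N)}$, the function $t\mapsto\bra{\nu_t^{(N)},h}$ is Lipschitz with constant $\norm{\cL h}$. Using \eqref{fixed} on a fine grid of times, we see that it converges to $\bra{\nu_t,h}$ uniformly on $[0,T]$, in probability. Consequently,
\[
 \sup_{t\le T}d(\nu_t^{(N)},\nu_t)\to0\qquad\text{in probability}.
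\]
By Lemma~\ref{lem:closed}, $\nu_t\in\cR$, and $\mu_t:=\cM_c^{-1}(\nu_t)$ is continuous in $t$. The set $\{\nu_t:t\le T\}$ is compact. Thus for each $\varepsilon>0$ there is $\delta>0$ such that, for all $t\le T$ and $\nu\in\cR$, the bound $d(\nu,\nu_t)<\delta$ implies $d(\cM_c^{-1}(\nu),\mu_t)<\varepsilon$. Taking $\nu=\nu_t^{(N)}$, we conclude that $\sup_{t\le T}d(\mu_t^{(N)},\mu_t)\to0$ in probability.
\end{proof}

\end{document}
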